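# Matrix degenerate quadratic estimates for arbitrary weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the first-order operator $DB$ of a matrix degenerate elliptic system has a bounded $H^\infty$ functional calculus if and only if the tangential block of the coefficients satisfies the Kato square root estimate. No Muckenhoupt, doubling, Poincaré or curvature condition is imposed on the weights. For Hermitian systems we deduce that the $L^2$ Neumann, regularity and Dirichlet problems are well posed for all weights, with square function and maximal estimates. The main tools are bounded test functions and rank one perturbations.

## Introduction

The Kato square root estimate
$$\|\sqrt{-\operatorname{div}d\nabla}\,u\|_{L^2(\mathbb R^n)}\eqsim\|\nabla u\|_{L^2(\mathbb R^n)},$$
proved in [AHLMT] for bounded and accretive $d$, is the block diagonal case of a statement about equations in one more variable. Consider, for $\mathbb C^m$-valued $u$ on a cylinder $\mathbb R_+\times\Omega$, the system
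$$\operatorname{div}_{t,x}A(x)\nabla_{t,x}u=0,\qquad A=\begin{bmatrix}a&b\\ c&d\end{bmatrix}.\tag{0.1}$$
Following Brocchi and Rosén [BR1], we let a scalar weight $\mu$ and a matrix weight $W$ describe the degeneracy of $A$. This means that $\mathbf A=(\mu\oplus W)^{-1/2}A(\mu\oplus W)^{-1/2}$ satisfies
$$\operatorname{Re}\langle\mathbf A(x)v,v\rangle\ge\kappa|v|^2,\qquad|\mathbf A(x)|\le\Lambda\tag{A}$$
for all vectors $v$ and almost all $x$. As in [AAM], the conormal gradient of $u$ solves $\partial_tf=DBf$ in $L^2(\mu)\oplus L^2(W)$, where
$$D=\begin{bmatrix}0&-\frac1\mu\operatorname{div}W\\ \nabla&0\end{bmatrix},\qquad B=\begin{bmatrix}\mu a^{-1}&-a^{-1}b\\ W^{-1}ca^{-1}\mu&W^{-1}(d-ca^{-1}b)\end{bmatrix}.$$
Boundedness of the $H^\infty$ functional calculus of $DB$ gives the Hardy splitting of boundary data and the square function estimates for solutions. It is the basic estimate in the $L^2$ theory of (0.1).

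For trivial weights on $\mathbb R^n$ this estimate is due to [AKM] and [AAM]. For $W=\mu I$ with $\mu\in A_2$, the Kato estimate was proved in [CR] and the case of general $B$ in [ARR]. Local versions on manifolds with Ricci curvature bounded below and positive injectivity radius are in [AMR]. The paper [BR1] reaches matrix weights by assuming that the metric $\mu W^{-1}$ comes from such a manifold, and [BR2] adds cylinders and locally cylindrical manifolds. In all these works, general $B$ are handled by running the local $Tb$ argument for the full matrix, or by reducing to a case where this has been done. This requires dyadic cubes, doubling and Poincaré inequalities, even for real symmetric $A$.

We show that none of this geometry is needed outside the block $d$. For arbitrary weights, Theorem 3.2 states that
$$DB\text{ has a bounded }H^\infty\text{ calculus}\iff\Big\|\sqrt{-\tfrac1\mu\operatorname{div}d\nabla}\,u\Big\|_{L^2(\mu)}\eqsim\|\nabla u\|_{L^2(W)}.\tag{0.2}$$
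The constants on the two sides control each other in terms of $m,\kappa,\Lambda$ only. They do not depend on $n$, $\Omega$, the weights or the lateral boundary conditions. Thus any Kato estimate, however it was obtained, yields the full first-order estimate for all choices of $a,b,c$, and there is no other obstruction.

When $d$ is self-adjoint, the right side of (0.2) holds by the spectral theorem. We then obtain the functional calculus with no hypothesis at all. In Theorem 4.2 we deduce that the three classical $L^2$ boundary value problems are well posed for every Hermitian system (0.1) and every pair of weights.

Two limitations should be stated. We do not decide for which weights the right side of (0.2) holds when $d$ is not self-adjoint. Also, we treat only $t$-independent coefficients, and our maximal function is vertical. Under its geometric hypotheses, [BR1] allows small Carleson perturbations and controls a non-tangential maximal function.

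The obstacle identified in [BR1] is the lack of off-diagonal estimates, and our proof does not use them. We change $A$ one row or column at a time, keeping $d$ fixed. Each change leads to an equation for one scalar function. Up to errors that are square summable over the scales, this equation is multiplication by a bounded function which stays away from zero, and we divide by that function. To do so we need bounded test functions (Lemma 2.1), although solutions of complex systems are not locally bounded. We also need a maximal estimate that does not refer to balls (Lemma 2.3).

Several ideas are borrowed. Test functions built from resolvents come from [AHLMT]. The Kato estimate for $d$ was used to control the entries $b,c$ of real equations in [HKMP] and [HLM]. Division by the average of an accretive function is the mechanism of $Tb$ theorems, see [CJS]. The factor $a$ was treated under heat kernel bounds in [DO]. Our layer decomposition adapts Maz'ya's truncation method [Ma], and Lemma 2.1 uses hole filling in the spirit of [Wi]. The passage from functional calculus to solvability follows [AAM].

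## Preliminaries

### Notations

We write $X\lesssim Y$ if $X\le\gamma Y$ for a constant $\gamma$, and $X\eqsim Y$ if also $Y\lesssim X$. Constants depend only on $m,\kappa,\Lambda$ and the constants in the hypotheses. We put $t_k=2^k$ for $k\in\mathbb Z$, and a subscript $k$ on an operator or seminorm means that $t=t_k$. The radial truncation is $\tau_\lambda z=z\min(1,\lambda/|z|)$.

### Weights

Let $\Omega\subseteq\mathbb R^n$ be open. Let $\mu$ be positive and $W$ real, symmetric and positive definite almost everywhere, with
$$\mu,\ \mu^{-1},\ W,\ W^{-1}\in L^1_{\rm loc}(\Omega).$$
This is our only assumption on the weights. It makes $\{u\in L^2(\mu):\nabla u\in L^2(W)\}$ a Hilbert space contained in $W^{1,1}_{\rm loc}(\Omega)$.

Lateral boundary conditions are given by a closed subspace $V\supseteq C_c^\infty(\Omega)$ of this space. We require that $\Phi(u_1,\dots,u_N)\in V$ whenever $u_j\in V$ and $\Phi$ is Lipschitz with $\Phi(0)=0$. The whole space is an example. So is the closure of $C_c^\infty(\Omega)$, as one sees by mollifying and taking weak limits.

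The chain and product rules hold in $V$, and $\nabla u=0$ almost everywhere on each level set of $u$. Truncation shows that the algebra $V\cap L^\infty$ is dense in $V$.

Multiplication by $\mu^{-1/2}W^{1/2}$ is unitary from $L^2(W)$ to $L^2(\mu;\mathbb C^n)$. **From now on we write $\nabla$ for $\mu^{-1/2}W^{1/2}\nabla$, with domain $V$, and $A$ for $\mathbf A$.** All norms $\|\cdot\|$ are then $L^2(\mu)$ norms, and on $\mathcal H=L^2(\mu;\mathbb C^m\oplus\mathbb C^{mn})$ we have
$$D=\begin{bmatrix}0&\nabla^*\\ \nabla&0\end{bmatrix},\qquad B=\begin{bmatrix}a^{-1}&-a^{-1}b\\ ca^{-1}&d-ca^{-1}b\end{bmatrix}.$$
We write $f=(f_\perp,f_\parallel)$ for elements of $\mathcal H$.

### Averages

The operators $P_t=(I+t^2\nabla^*\nabla)^{-1}$ are the resolvents of a Dirichlet form, so they are positive and contractive on $L^1$ and $L^\infty$. They act componentwise on vector-valued functions. For a sequence $g=(g_k)$ in $V$, set
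$$\|g\|_{\mathcal S}^2=\big\|\sup_k|g_k|\big\|^2+\sum_k\|t_k\nabla g_k\|^2 .$$
The maximal ergodic theorem [DS, §VIII.7] gives $\|\sup_k|P_kh|\|\lesssim\|h\|$ with an absolute constant. Together with the spectral theorem, this yields
$$\|(P_kh)_k\|_{\mathcal S}\lesssim\|h\|,\qquad\|(P_kh_k)_k\|_{\mathcal S}^2\lesssim\sum_k\|h_k\|^2.\tag{0.3}$$

### Bisectorial operators and quadratic estimates

We use the following Hilbert space facts from [AAM, §3], [Mc] and [ADM]. The map $A\mapsto B$ is an involution of the bounded accretive matrices. The operator $T=DB$ is bisectorial, and $\mathcal H=\ker T\oplus\mathcal H_0$ with $\mathcal H_0=\overline{\operatorname{im}D}$. The following are equivalent, with mutual control of the constants:

- $T$ has a bounded $H^\infty$ functional calculus;
- $\int_0^\infty\|\psi(tT)f\|^2\frac{dt}t\lesssim\|f\|^2$, and the same holds for $T^*$;
- $\int_0^\infty\|\psi(tT)f\|^2\frac{dt}t\eqsim\|f\|^2$ for $f\in\mathcal H_0$.

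Here $\psi$ is any holomorphic function on a larger bisector which has power decay at $0$ and $\infty$ and is not identically zero on either sector. Under these conditions, also $\sum_k\|\psi(t_kT)f\|^2\lesssim\|f\|^2$. The sectorial operator $\nabla^*d\nabla$ is maximal accretive, so it always satisfies the corresponding two-sided estimates on the closure of its range.

## 1. Resolvents and frequencies

For $u\in V^m$ put $\Gamma_tu=(u,-it\nabla u)$, and let $\mathcal G_t=\Gamma_tV^m$, a closed subspace of $\mathcal H$. We use the same notation for scalar $u$. By the Lax–Milgram theorem, for each $F\in\mathcal H$ there is a unique $\Pi_tF\in\mathcal G_t$ such that
$$F-A\Pi_tF\perp\mathcal G_t .$$
The operator obtained from $A^*$ in this way is $\Pi_t^*$.

Let $g=(I+itT)^{-1}f$ and $Bg=(u,y)$. Then $A(u,g_\parallel)=(g_\perp,y)$, and
$$g_\parallel=f_\parallel-it\nabla u,\qquad g_\perp+it\nabla^*y=f_\perp .$$
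This means that $\Gamma_tu=\Pi_tJf$ and
$$(I+itT)^{-1}f=\overline A\big(\Pi_tJf+(0,f_\parallel)\big),\qquad\overline A=\begin{bmatrix}a&b\\0&1\end{bmatrix},\quad J=\begin{bmatrix}1&-b\\0&-d\end{bmatrix}.\tag{1.1}$$
Both multipliers are boundedly invertible. Hence
$$\Theta_t:=t\partial_t\Pi_t=\overline A^{\,-1}\psi_0(tT)J^{-1},\qquad\psi_0(z)=\frac{-iz}{(1+iz)^2}.\tag{1.2}$$
The resolvent bounds show that $\|\Theta_t\|\lesssim1$, and that $\|\Theta_sF\|\eqsim\|\Theta_tF\|$ when $s\eqsim t$. Therefore $T$ has a bounded $H^\infty$ functional calculus if and only if
$$\sum_k\|\Theta_kF\|^2+\sum_k\|\Theta_k^*F\|^2\lesssim\|F\|^2,\qquad F\in\mathcal H.\tag{Q}$$
Note that $A$ satisfies (Q) if and only if $A^*$ does.

We measure low and high frequencies at scale $t$ by
$$\operatorname{lo}_t(Y)=\sup_{\|\Gamma_t\phi\|\le1}|\langle Y,\Gamma_t\phi\rangle|,\qquad\operatorname{hi}_t(y)=\inf_v\big(\|y-v\|^2+\|t\nabla v\|^2\big)^{1/2}.$$
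Here $Y\in\mathcal H$, and $y$ is scalar or $\mathbb C^m$-valued. We put $\operatorname{lo}_t(y)=\operatorname{lo}_t((y,0))$. Since $\operatorname{hi}_t(y)$ is the distance from $(y,0)$ to $\mathcal G_t$, and the infimum is attained at $v=P_ty$, we have
$$\|y\|^2=\operatorname{lo}_t(y)^2+\operatorname{hi}_t(y)^2,\qquad\operatorname{lo}_t(y-P_ty)\le\|t\nabla P_ty\|.\tag{1.3}$$

**Lemma 1.1.** *Let $F\in\mathcal H$, $w\in V^m$ and $Z=F-A\Gamma_tw$. Then*
$$\|\Theta_tF\|+\|\Pi_tF-\Gamma_tw\|\eqsim\operatorname{hi}_t(w)+\operatorname{lo}_t(Z_\perp)+\operatorname{lo}_t(Z).$$

*Proof.* Let $\Pi_tF=\Gamma_tu$ and $Y=F-A\Gamma_tu$. We have $t\partial_t(\Gamma_t\phi)=\Gamma_t\phi-(\phi,0)$ for fixed $\phi$. Differentiating $\Pi_tF=\Gamma_tu$ and $\langle Y,\Gamma_t\phi\rangle=0$ therefore gives
$$\Theta_tF+(u,0)\in\mathcal G_t,\qquad A\Theta_tF+(Y_\perp,0)\perp\mathcal G_t .$$
By accretivity, $\|X\|\eqsim\operatorname{dist}(X,\mathcal G_t)+\operatorname{lo}_t(AX)$ for all $X\in\mathcal H$. Thus
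$$\|\Theta_tF\|\eqsim\operatorname{hi}_t(u)+\operatorname{lo}_t(Y_\perp),\qquad\|\Gamma_t(u-w)\|\eqsim\operatorname{lo}_t(Z).$$
The second relation also bounds $\|u-w\|$ and $\|Y-Z\|$, and the lemma follows. ∎

The next two notions replace local averages and Carleson boxes. Their basic properties are proved in Appendix A.

**Definition 1.2.** A scalar or vector-valued $Y\in L^2$ is *form bounded* at scale $t$ if $\|\phi Y\|\lesssim\|\Gamma_t\phi\|$ for all $\phi\in V$.

**Definition 1.3.** Given $0\le h\in L^2$, put
$$S_k^\ell=\{2^{\ell-1}<P_kh<2^{\ell+1}\},\qquad E_\ell=\{\sup_kP_kh>2^{\ell-1}\},\qquad k,\ell\in\mathbb Z.$$
Functions $g_k^\ell\in V$ are *layers of size* $\sigma\ge\|h\|$ if
$$g_k^\ell=0\text{ outside }S_k^\ell,\qquad|g_k^\ell|\lesssim2^\ell,\qquad\sum_{k,\ell}\|t_k\nabla g_k^\ell\|^2\lesssim\sigma^2 .$$

For fixed $k$, each point lies in at most two of the sets $S^\ell_k$. Moreover $S_k^\ell\subseteq E_\ell$, and (0.3) gives
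$$\sum_\ell4^\ell\mu(E_\ell)\lesssim\|h\|^2.\tag{1.4}$$

## 2. Bounded test functions and paraproducts

Throughout this section we assume that $A$ satisfies (Q).

**Lemma 2.1.** *Let $F\in\mathcal H$ with $|F|\le1$. There are $\chi_k\in V^m$ with $|\chi_k|\lesssim1$ such that $X_k=\Gamma_k\chi_k$ is form bounded at scale $t_k$ and*
$$\sum_k\|\Pi_kF-X_k\|^2\lesssim\|F\|^2 .$$

*Proof.* Write $U_k=\Pi_kF=\Gamma_ku_k$ and
$$\mathcal E_k(\lambda)=\int_{|u_k|>\lambda}|U_k|^2\,d\mu .$$
The main point is to prove that $\sum_k\mathcal E_k(\lambda_0)\lesssim\|F\|^2$ for some $\lambda_0=\lambda_0(\kappa,\Lambda)\ge2/\kappa$. We drop the index $k$ when only one scale is involved.

*Step 1: hole filling.* Let $\lambda\ge\lambda_0$, and test the equation for $u$ with $u-\tau_\lambda u$. The field $\Gamma(u-\tau_\lambda u)$ vanishes where $|u|\le\lambda$, and is bounded by $|U|$. Where $|u|>\lambda$, we have
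$$|\Gamma\tau_\lambda u|\le\frac\lambda{|u|}|U|,\qquad|F|\le1\le\frac{|U|}{\lambda_0}.$$
It follows that
$$\mathcal E(\lambda)\le\frac{2\Lambda}\kappa\int_{|u|>\lambda}\frac\lambda{|u|}\,|U|^2\,d\mu .$$
Integrating against $d\lambda/\lambda$ from $\lambda_0$ to $2^{N-1}\lambda_0$, and using that $\mathcal E$ is decreasing, we get
$$\mathcal E(2^{N-1}\lambda_0)\lesssim N^{-1}\mathcal E(\lambda_0),\qquad N\ge2.\tag{2.1}$$

*Step 2: a Caccioppoli inequality.* Let $\zeta\in V$ with $0\le\zeta\le1$. Testing with $\zeta^2\tau_\lambda u$ gives
$$\kappa\|\zeta U\|^2\le\Lambda\mathcal E(\lambda)+\|\zeta\|\|\zeta U\|+2\lambda\|t\nabla\zeta\|\big(\Lambda\|\zeta U\|+\|\zeta\|\big).$$
Hence, with $\gamma_1=\gamma_1(\kappa,\Lambda)$,
$$\|\zeta U\|^2\le\gamma_1\big(\mathcal E(\lambda)+\|\zeta\|^2+\lambda^2\|t\nabla\zeta\|^2\big).\tag{2.2}$$

*Step 3: comparison of two scales.* Put $j=k-N$, $\lambda=2^{N-1}\lambda_0$ and $\delta_k=\|U_k-U_j\|$. The function $z=u_k-2^{-N}u_j$ satisfies
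$$t_k\nabla z=t_k\nabla u_k-t_j\nabla u_j,\qquad|z|\le|u_j|+|u_k-u_j|.$$
Let $\zeta=\min\big(1,(4|z|/\lambda_0-1)_+\big)$. Then
$$\lambda\|t_j\nabla\zeta\|\le2\delta_k,\qquad\|\zeta\|\le\frac4{\lambda_0}\|\zeta z\|\le\frac4{\lambda_0}\big(\|\zeta U_j\|+\delta_k\big).$$
Fix $\lambda_0$ so large that $64\gamma_1\le\lambda_0^2$. Then (2.2) at scale $t_j$ yields $\|\zeta U_j\|^2\lesssim\mathcal E_j(\lambda)+\delta_k^2$.

At a point where $|u_k|>\lambda_0$, either $\zeta=1$ or $|u_j|>\lambda$. Using (2.1), we conclude that
$$\mathcal E_k(\lambda_0)\le2\delta_k^2+2\|\zeta U_j\|^2+2\mathcal E_j(\lambda)\lesssim\delta_k^2+N^{-1}\mathcal E_{k-N}(\lambda_0),$$
with a constant independent of $N$. Fix $N$ so that the last term has coefficient at most $1/2$. The sequence $\mathcal E_k(\lambda_0)$ is bounded, so iteration gives
$$\mathcal E_k(\lambda_0)\lesssim\sum_{i\ge0}2^{-i}\delta_{k-iN}^2.$$
Since $\|U_k-U_{k-1}\|\lesssim\|\Theta_kF\|$, (Q) shows that $\sum_k\mathcal E_k(\lambda_0)\lesssim\|F\|^2$.

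*Step 4: an obstacle problem.* The set $\mathcal C=\{w\in V^m:|w|\le\lambda_0\}$ is closed and convex. By Stampacchia's theorem [St] there is $\chi\in\mathcal C$ such that $X=\Gamma\chi$ satisfies
$$\operatorname{Re}\langle AX-F,\Gamma w-X\rangle\ge0,\qquad w\in\mathcal C.\tag{2.3}$$
Here $F$ may be replaced by $AU$. Taking $w=\tau_{\lambda_0}u$, we get
$$\kappa\|X-U\|\le\Lambda\|\Gamma w-U\|\le\Lambda\,\mathcal E(\lambda_0)^{1/2},$$
which is square summable in $k$.

Finally, let $\phi\in V$ with $0\le\phi\le1$, and take $w=(1-\phi^2)\chi$ in (2.3). This gives
$$\kappa\|\phi X\|^2\le\|\phi\|\|\phi X\|+2\lambda_0\|t\nabla\phi\|\big(\Lambda\|\phi X\|+\|\phi\|\big),$$
so $\|\phi X\|\lesssim\|\Gamma\phi\|$. Homogeneity, passage to $|\phi|$ and Fatou's lemma extend this to all $\phi\in V$. ∎

Let $C$ be a bounded field with values in $\mathbb C^m\oplus\mathbb C^{mn}$, and let $\mu(E)<\infty$. Apply Lemma 2.1, after normalising, to $F=C1_E$. Then $Z_k=F-AX_k$ is form bounded. By Lemma 1.1 the numbers
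$$\varepsilon_k=\operatorname{hi}_k(\chi_k)+\operatorname{lo}_k(Z_{k,\perp})+\operatorname{lo}_k(Z_k)$$
satisfy $\sum_k\varepsilon_k^2\lesssim\mu(E)$. When $E=E_\ell$, we add a superscript $\ell$ to these objects.

**Lemma 2.2.**

(i) *If $g\in V\cap L^\infty$ vanishes outside $E$, then*
$$\|\Theta_k(Cg)\|+\|\Pi_k(Cg)-gX_k\|\lesssim\|g\|_\infty\varepsilon_k+\|t_k\nabla g\|.$$

(ii) *If $g_k^\ell$ are layers of size $\sigma$ and $g_k=\sum_\ell g_k^\ell$, then*
$$\sum_k\|\Theta_k(Cg_k)\|^2+\sum_k\Big\|\Pi_k(Cg_k)-\sum_\ell g_k^\ell X_k^\ell\Big\|^2\lesssim\sigma^2 .$$

(iii) *For every $g\in\mathcal S$ we have $\sum_k\|\Theta_k(Cg_k)\|^2\lesssim\|g\|_{\mathcal S}^2$.*

*Proof.* For (i) we apply Lemma 1.1 with $w=g\chi_k$. Since $\chi_k$ is bounded, we have pointwise
$$\Gamma_kw=gX_k+O(|t_k\nabla g|),\qquad Cg-A\Gamma_kw=gZ_k+O(|t_k\nabla g|).$$
Lemma A.1 bounds $\operatorname{lo}_k(gZ_k)$ and $\operatorname{lo}_k(gZ_{k,\perp})$ as required. To bound $\operatorname{hi}_k(w)$, take $v=gP_k\chi_k$. As $|P_k\chi_k|\lesssim1$,
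$$\|w-v\|+\|t_k\nabla v\|\lesssim\|g\|_\infty\operatorname{hi}_k(\chi_k)+\|t_k\nabla g\|.$$

For (ii), use $w=\sum_\ell g_k^\ell\chi_k^\ell$ and $v=\sum_\ell g_k^\ell P_k\chi_k^\ell$. These series converge in $V^m$, by bounded overlap, (1.4) and the bound $\|X_k^\ell\|^2\lesssim\mu(E_\ell)$. Each term estimated in (i) vanishes outside $S_k^\ell$. So the squares of the $L^2$ norms add up, within a constant factor, and by Lemma A.3(i) so do the squares of the seminorms $\operatorname{lo}_k$. The left side of (ii) is therefore bounded by a multiple of
$$\sum_{k,\ell}\big(4^\ell(\varepsilon_k^\ell)^2+\|t_k\nabla g_k^\ell\|^2\big)\lesssim\sum_\ell4^\ell\mu(E_\ell)+\sigma^2\lesssim\sigma^2 .$$

Part (iii) follows from (ii), Lemma A.3(ii) and $\|g_k-P_kg_k\|\le\|t_k\nabla g_k\|$. ∎

By duality, the paraproduct estimate (iii) gives a maximal estimate.

**Lemma 2.3.** *Let $R$ be a bounded row vector field, so that $RF$ is scalar for $F\in\mathcal H$. Then*
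$$\|(P_kR\,\Pi_kF)_k\|_{\mathcal S}\lesssim\|F\|.$$

*Proof.* By monotone convergence we may restrict all indices to a finite range $k_0<k\le k_1$. Put $f=J^{-1}F$ and $\varphi(z)=(1+z^2)^{-1}$. The differences $(I+it_kT)^{-1}f-\varphi(t_kT)f$ are square summable. By (1.1) and (0.3), it thus suffices to estimate
$$p_k=P_k\sum_{k_0<j\le k}q_j,\qquad q_j=R\,\overline A^{\,-1}\big(\varphi(t_jT)-\varphi(t_{j-1}T)\big)f .$$
We factor $\varphi(z)-\varphi(z/2)=\psi_0(z)\psi_1(z)$. The rational function $\psi_1$ vanishes at $0$ and $\infty$, and its poles are purely imaginary. By (1.2),
$$q_j=R\,\Theta_jG_j,\qquad G_j=J\psi_1(t_jT)f,\qquad\sum_j\|G_j\|^2\lesssim\|F\|^2 .$$
Hence $\sum_j\|q_j\|^2\lesssim\|F\|^2$. Moreover, Lemma 2.2(iii) for $A^*$ and $C=R^*$ gives
$$\Big|\sum_j\langle q_j,v_j\rangle\Big|\lesssim\|F\|\,\|v\|_{\mathcal S}.\tag{2.4}$$

We first bound the gradients. By (2.4) with $v_j=P_jh$, the function $H=\sum_jP_jq_j$ has norm $\|H\|\lesssim\|F\|$. Write
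$$p_k=P_kH+\sum_{j\le k}P_k(I-P_j)q_j-\sum_{j>k}P_kP_jq_j .$$
By the spectral theorem, $\|t_k\nabla P_k(I-P_j)\|\le2^{j-k}$ for $j\le k$, and $\|t_k\nabla P_kP_j\|\le2^{k-j}$ for $j>k$. Young's inequality and (0.3) give $\sum_k\|t_k\nabla p_k\|^2\lesssim\|F\|^2$.

For the maximal function, let $\omega_k$ be functions with $\|\sum_k|\omega_k|\|\le1$. Then
$$\sum_k\langle p_k,\omega_k\rangle=\sum_j\langle q_j,v_j\rangle,\qquad v_j=\sum_{k\ge j}P_k\omega_k .$$
We have $\sup_j|v_j|\le\sum_kP_k|\omega_k|$, which has norm $\lesssim1$ by the dual of the maximal inequality in (0.3). Also
$$\|t_j\nabla v_j\|\le\sum_{k\ge j}2^{j-k}\|\omega_k\|,\qquad\sum_k\|\omega_k\|^2\le1 .$$
So $\|v\|_{\mathcal S}\lesssim1$, and (2.4) shows that $\|\sup_k|p_k|\|\lesssim\|F\|$. ∎

## 3. Rank one perturbations

Let $e$ be one of the $m$ standard basis vectors of $\mathbb C^m\oplus\{0\}$.

**Proposition 3.1.** *Let $A$ and $A'=A+CR$ be bounded and accretive, where $C$ is a bounded column and $R$ is a bounded row. Assume that $C=e$ or $R=e^*$. If $A$ satisfies (Q), then so does $A'$.*

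*Proof.* The hypotheses are invariant under taking adjoints. So it suffices to prove $\sum_k\|\Theta_k'F\|^2\lesssim\|F\|^2$, where primes refer to $A'$. For scalar $g$ define
$$\mathcal T_kg=g+R\,\Pi_k(Cg).$$

*Step 1: reduction to a scalar equation.* Let $G\in\mathcal H$ and $g\in V$, and put
$$U=\Gamma_ku=\Pi_k(G-Cg),\qquad q=RU-g=R\,\Pi_kG-\mathcal T_kg .$$
Then $G+Cq-A'U=G-Cg-AU$. Hence $U=\Pi'_k(G+Cq)$. Lemma 1.1 with $w=u$, applied to both matrices, gives
$$\|\Theta_k'(G+Cq)\|\eqsim\|\Theta_k(G-Cg)\|.$$

We next estimate $\|\Theta'_k(Cq)\|+\|\Pi'_k(Cq)\|$. If $C=e$, it is $\lesssim\operatorname{lo}_k(q)$ by Lemma 1.1 with $w=0$. If $R=e^*$, it is $\lesssim\|q\|\le\operatorname{lo}_k(q)+\operatorname{hi}_k(q)$. In this case $RU$ is a component of $u$, so
$$\operatorname{hi}_k(q)\le\operatorname{hi}_k(u)+\|t_k\nabla g\|\lesssim\|\Theta_k(G-Cg)\|+\|t_k\nabla g\|.$$
In both cases we obtain
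$$\|\Theta_k'G\|+\|\Pi_k'G-U\|\lesssim\operatorname{lo}_k(R\,\Pi_kG-\mathcal T_kg)+\|\Theta_k(G-Cg)\|+\|t_k\nabla g\|.\tag{3.1}$$
Take $G=0$. Then (3.1) bounds $\|U\|$, and $g=\mathcal T_kg+RU$. With (1.3) this gives
$$\|g\|\lesssim\operatorname{lo}_k(\mathcal T_kg)+\|\Theta_k(Cg)\|+\|t_k\nabla g\|.\tag{3.2}$$

*Step 2: $\mathcal T_k$ is almost a multiplication operator.* Let $\mu(E)<\infty$, and let $X_k,\varepsilon_k$ be as in Lemma 2.2. The scalar function $y_k=RX_k$ is form bounded. By Lemmas 2.1 and 2.3 and (0.3),
$$\sum_k\|t_k\nabla P_ky_k\|^2\lesssim\mu(E).$$
We may therefore enlarge $\varepsilon_k$ so that $\|t_k\nabla P_ky_k\|\le\varepsilon_k$.

Lemma A.2 provides $r_k\in V$ with $|r_k|\lesssim1$ and $\|t_k\nabla r_k\|+\operatorname{lo}_k(y_k-r_k)\lesssim\varepsilon_k$. Put $\rho_k=1+r_k$. For $g\in V\cap L^\infty$, Lemma A.1 gives
$$\operatorname{lo}_k\big(g(1+y_k)-g\rho_k\big)\lesssim\|g\|_\infty\varepsilon_k+\|t_k\nabla g\|.\tag{3.3}$$
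If $g$ vanishes outside $E$, then (3.2), (3.3) and Lemma 2.2(i) show that
$$\|g\|\le\gamma_2\big(\|\rho_kg\|+\|g\|_\infty\varepsilon_k+\|t_k\nabla g\|\big),\tag{3.4}$$
where $\gamma_2$ does not depend on $E$, $k$ or $g$.

*Step 3: division.* Let $\delta=1/(4\gamma_2)$. Choose a Lipschitz function $\omega:\mathbb C\to[0,1]$ which equals $1$ for $|z|\le\delta$ and $0$ for $|z|\ge2\delta$. Then $\Phi(z)=(1-\omega(z))/z$ is bounded and Lipschitz.

Let $p\in V\cap L^\infty$ vanish outside $E$. Apply (3.4) to $p\,\omega(\rho_k)$. The first term on the right can be absorbed, so
$$\|p\,\omega(\rho_k)\|\lesssim\|p\|_\infty\varepsilon_k+\|t_k\nabla p\|.$$
The function $g=p\,\Phi(\rho_k)\in V$ satisfies $g\rho_k-p=-p\,\omega(\rho_k)$. By (3.3),
$$\operatorname{lo}_k\big(g(1+y_k)-p\big)+\|t_k\nabla g\|\lesssim\|p\|_\infty\varepsilon_k+\|t_k\nabla p\|.\tag{3.5}$$

*Step 4: summation of the layers.* Given $F\in\mathcal H$, put $p_k=P_kR\,\Pi_kF$. By Lemma 2.3, $\|p\|_{\mathcal S}\lesssim\|F\|$. By Lemma A.3(ii), $P_kp_k=\sum_\ell p_k^\ell$ with layers of size $\lesssim\|F\|$. Apply Step 3 with $E=E_\ell$ and set
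$$g_k^\ell=p_k^\ell\,\Phi(\rho_k^\ell),\qquad g_k=\sum_\ell g_k^\ell .$$
By (3.5) and (1.4), the $g_k^\ell$ are also layers of size $\lesssim\|F\|$. Now write
$$\begin{aligned}R\,\Pi_kF-\mathcal T_kg_k={}&\big(R\,\Pi_kF-P_kp_k\big)-\sum_\ell\big(g_k^\ell(1+y_k^\ell)-p_k^\ell\big)\\&-R\Big(\Pi_k(Cg_k)-\sum_\ell g_k^\ell X_k^\ell\Big).\end{aligned}$$
The seminorms $\operatorname{lo}_k$ of each of the three terms are square summable in $k$, with sum $\lesssim\|F\|^2$. For the first term this follows from (1.3), for the second from Lemma A.3(i), (3.5) and (1.4), and for the third from Lemma 2.2(ii).

The same bound holds for $\|\Theta_kF\|$, $\|\Theta_k(Cg_k)\|$ and $\|t_k\nabla g_k\|$. Inequality (3.1) with $G=F$ and $g=g_k$ completes the proof. ∎

We now prove (0.2). In the original variables, the operator $L$ below is $-\frac1\mu\operatorname{div}d\nabla$.

**Theorem 3.2.** *Let $\Omega,\mu,W,V$ be as in the Preliminaries, and let $A$ satisfy (A), with tangential block $d$. The following are equivalent.*

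(i) *$DB$ has a bounded $H^\infty$ functional calculus.*

(ii) *$DB'$ has a bounded $H^\infty$ functional calculus for every bounded and accretive $A'$ with tangential block $d$.*

(iii) *The operator $L=\nabla^*d\nabla$ satisfies $\operatorname{dom}\sqrt L=V^m$ and $\|\sqrt Lu\|\eqsim\|\nabla u\|$.*

*The constants in each statement depend only on those in any other, on $m$, and on the ellipticity constants of the matrices involved.*

*Proof.* Assume (i). We may assume that $A$ and $A'$ satisfy (A) with the same constants. Choose $\Lambda'$, depending on $\kappa$ and $\Lambda$, so large that
$$\begin{bmatrix}\Lambda'+\tilde a&\tilde b\\ \tilde c&d\end{bmatrix}$$
is accretive with constant $\kappa/2$ whenever $|\tilde a|,|\tilde b|,|\tilde c|\le2\Lambda$. We pass from $A$ to $A'$ in $4m$ steps:

1. Add $\Lambda'$ to the diagonal entries of $a$, one at a time.
2. Replace the columns of $(a,c)$ by those of $(a',c')$, one at a time.
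3. Replace the rows of $b$ by those of $b'$, one at a time.
4. Remove $\Lambda'$ from the diagonal entries, one at a time.

All the intermediate matrices are uniformly bounded and accretive, and each step has the form required in Proposition 3.1. This proves (ii), which trivially implies (i).

It remains to show that (iii) is equivalent to (i) for the matrix $\operatorname{diag}(1,d)$. For this matrix $B=\operatorname{diag}(1,d)$, and $(BD)^2$ is diagonal with first entry $L$. If the functional calculus is bounded, then (iii) follows from $\sqrt{(BD)^2}=\operatorname{sgn}(BD)BD$.

Conversely, assume (iii). Vectors $f=(h,\nabla u)$ with $h\in\overline{\operatorname{im}L}=(\ker\nabla)^\perp$ and $u\in V^m$ are dense in $\mathcal H_0$. For these,
$$tT(I+t^2T^2)^{-1}f=\big(tL(I+t^2L)^{-1}u,\ t\nabla(I+t^2L)^{-1}h\big).$$
By (iii) and the quadratic estimates for $L$,
$$\int_0^\infty\|tT(I+t^2T^2)^{-1}f\|^2\frac{dt}t\eqsim\|\sqrt Lu\|^2+\|h\|^2\eqsim\|f\|^2 .$$
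So the functional calculus is bounded. ∎

Applying (ii) to $\operatorname{diag}(a,d)$, we see that (iii) also implies $\|\sqrt{a^{-1}L}\,u\|\eqsim\|\nabla u\|$ for every bounded and accretive $a$.

**Corollary 3.3.** *If $d=d^*$, then $DB$ has a bounded $H^\infty$ functional calculus for all weights $\mu,W$, with constants depending only on $m,\kappa,\Lambda$.*

*Proof.* In this case $\operatorname{dom}\sqrt L=V^m$ and $\|\sqrt Lu\|^2=\langle d\nabla u,\nabla u\rangle$. ∎

**Example 3.4.** Let $\mu=1$ and $W=\operatorname{diag}(1,e^{-1/|x_1|})$ on $\mathbb R^2$. This weight degenerates to infinite order along a line. Take $\Omega=\{x_1\ne0\}$, and let $V$ be the closure of the restrictions of $C_c^\infty(\mathbb R^2)$, so that the two half-planes remain coupled. Corollary 3.3 and Theorem 4.2 below apply. They also apply to Neumann conditions on an arbitrary open set, and to weights whose metric $\mu W^{-1}$ is incomplete or has unbounded curvature.

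## 4. Boundary value problems for arbitrary weights

A weak solution of (0.1) is a function $u\in H^1_{\rm loc}(\mathbb R_+;L^2)\cap L^2_{\rm loc}(\mathbb R_+;V^m)$ which satisfies the equation when tested against $C_c^\infty(\mathbb R_+;V^m)$. Its conormal gradient $f=\overline A(\partial_tu,\nabla u)$ satisfies $(Bf)_\perp=\partial_tu$ and
$$\partial_t\langle f,\phi\rangle=\langle Bf,D\phi\rangle,\qquad\phi\in\operatorname{dom}D.\tag{4.1}$$
As in [AAM], we pose the Neumann and regularity problems for $f$ itself. A *gradient solution* is a bounded and continuous $f:[0,\infty)\to\mathcal H_0$ which satisfies (4.1).

Assume that $d=d^*$. By Corollary 3.3, the spectral projections $\mathsf E^\pm$ of $T$ for the right and left sectors are bounded, and $\mathcal H_0=\mathcal H^+\oplus\mathcal H^-$ is the sum of their ranges. We write $|T|=\sqrt{T^2}$.

**Lemma 4.1.** *The gradient solutions are the functions $f_t=e^{-t|T|}h$ with $h\in\mathcal H^-$. They satisfy*
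$$\sup_t\|f_t\|^2\eqsim\int_0^\infty\|\partial_tf_t\|^2\,t\,dt\eqsim\|h\|^2,\qquad\big\|\sup_t|(Bf_t)_\perp|\big\|\lesssim\|h\|.$$

*Proof.* These functions are solutions, and the first estimates follow from the functional calculus.

Conversely, let $f$ be a gradient solution. Then $\tilde f=(I+iT)^{-1}f$ is a strong solution of $\partial_t\tilde f=T\tilde f$. Differentiation shows that, for $0\le t<s$,
$$\mathsf E^-\tilde f_t=e^{-t|T|}\mathsf E^-\tilde f_0,\qquad\mathsf E^+\tilde f_t=e^{-(s-t)|T|}\mathsf E^+\tilde f_s .$$
The last expression tends weakly to $0$ as $s\to\infty$, since $\tilde f$ is bounded. So $f$ has the stated form.

For the maximal estimate, put $v_t=(Bf_t)_\perp$ and $\Gamma_ku_k=\Pi_kJh$. By the computation before (1.1), $u_k=(B(I+it_kT)^{-1}h)_\perp$. Hence $\sum_k\|v_{t_k}-u_k\|^2\lesssim\|h\|^2$. By Lemma 1.1, also $\sum_k\|u_k-P_ku_k\|^2\lesssim\|h\|^2$. Lemma 2.3, applied to each component, gives $\|\sup_k|P_ku_k|\|\lesssim\|h\|$. Finally,
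$$\sup_{t_k\le t\le t_{k+1}}|v_t-v_{t_k}|^2\le\int_{t_k}^{t_{k+1}}|\partial_tv_t|^2\,t\,dt ,$$
and the sum over $k$ of the right side has integral $\lesssim\|h\|^2$. ∎

**Theorem 4.2.** *There is $\varepsilon=\varepsilon(m,\kappa,\Lambda)>0$ with the following property. Let $\Omega,\mu,W,V$ be as in the Preliminaries. Let $A$ satisfy (A), with $d=d^*$ and $|A-A^*|\le\varepsilon$.*

(N) *For each $\varphi\in(\ker\nabla)^\perp$ there is a unique gradient solution with $f_\perp(0)=\varphi$.*

(R) *For each $\varphi\in\overline{\operatorname{im}\nabla}$ there is a unique gradient solution with $f_\parallel(0)=\varphi$.*

*In both cases $\|f(0)\|\eqsim\|\varphi\|$, and the estimates of Lemma 4.1 hold.*

(D) *For each $\varphi\in L^2(\mu;\mathbb C^m)$ there is a unique weak solution $u$ which is bounded and continuous from $[0,\infty)$ to $L^2$, has $u_0=\varphi$, and has $\int_0^\infty\|\nabla_{t,x}u\|^2\,t\,dt<\infty$. It satisfies*
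$$\int_0^\infty\|\nabla_{t,x}u\|^2\,t\,dt\eqsim\operatorname{dist}(\varphi,\ker\nabla)^2,\qquad\big\|\sup_t|u_t|\big\|\lesssim\|\varphi\|.$$

*All constants depend only on $m,\kappa,\Lambda$.*

*Proof.* Let $\mathbb P$ be the orthogonal projection onto $(\ker\nabla)^\perp$. We claim that the three maps
$$h\mapsto h_\perp,\qquad h\mapsto h_\parallel,\qquad h\mapsto\mathbb P(Bh)_\perp\tag{4.2}$$
are isomorphisms from $\mathcal H^-$ onto $(\ker\nabla)^\perp$, $\overline{\operatorname{im}\nabla}$ and $(\ker\nabla)^\perp$ respectively.

Assume first that $A=A^*$, and let $\mathsf K=\operatorname{diag}(1,-1)$. Then $\mathsf KB=B^*\mathsf K$ and $\mathsf KD=-D\mathsf K$. So $\langle\mathsf KBf_t,f_t\rangle$ is constant along a gradient solution, and it tends to $0$ as $t\to\infty$. This gives the Rellich identity
$$\langle(Bh)_\perp,h_\perp\rangle=\langle(Bh)_\parallel,h_\parallel\rangle=\tfrac12\langle Bh,h\rangle,\qquad h\in\mathcal H^- .$$
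Since $B$ is accretive and $h_\perp=\mathbb Ph_\perp$, the maps (4.2) are bounded from below.

For $A=\operatorname{diag}(1,d)$ they are also onto. Indeed, $\mathsf K\mathsf E^-=\mathsf E^+\mathsf K$ in this case. If $g\in\mathcal H_0$ and $\mathsf Kg=\pm g$, then $h=2\mathsf E^-g$ satisfies $h\pm\mathsf Kh=2g$. Moreover $(Bh)_\perp=h_\perp$.

Now vary $a,b,c$ along a complex line, keeping $d$ fixed and $A$ accretive. The resolvents of $T$ depend holomorphically on the parameter. By Corollary 3.3, $\mathsf E^-$ is a strong limit of uniformly bounded holomorphic families, so it is holomorphic too. Cauchy's estimate shows that $\mathsf E^-$ is Lipschitz in $(a,b,c)\in L^\infty$.

For nearby coefficients, $\mathsf E^-$ therefore maps one space $\mathcal H^-$ isomorphically onto the other, and this map is close to the identity. So invertibility of (4.2) is stable under perturbations whose size depends only on the lower bound. The uniform lower bound carries invertibility along the segment from $\operatorname{diag}(1,d)$ to any Hermitian $A$. One further small perturbation, from $(A+A^*)/2$ to $A$, proves the claim. With Lemma 4.1 this gives (N) and (R).

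For (D), choose $h\in\mathcal H^-$ with $\mathbb P(Bh)_\perp=\mathbb P\varphi$, and set
$$u_t=(Be^{-t|T|}h)_\perp+\varphi-(Bh)_\perp .$$
The last two terms add up to an element of $\ker\nabla$. The conormal gradient of $u$ is $\partial_te^{-t|T|}h$. So $u$ is a weak solution, and the estimates follow from Lemma 4.1.

For uniqueness, let $u$ be a solution in the stated class with $u_0=0$, and let $f$ be its conormal gradient. For $\phi\in\ker D$, the pairing $\langle f,\phi\rangle$ is constant by (4.1), and hence zero. Thus $f$ takes values in $\mathcal H_0$.

Put $h_{r,s}=\int_r^sf_t\,dt$ for $0<r<s$. Then $t\mapsto h_{t+r,t+s}$ is a gradient solution, so
$$h_{r,s}\in\mathcal H^-,\qquad e^{-t|T|}h_{r,s}=h_{t+r,t+s}.$$
Since $(Bh_{r,s})_\perp=u_s-u_r$, the claim shows that $h_{r,s}$ is bounded. Let $h$ be a weak limit point as $r\to0$ and $s\to\infty$. Then
$$e^{-t|T|}h-e^{-t'|T|}h=h_{t,t'},\qquad0<t<t'.$$
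Consequently $u_t+(Be^{-t|T|}h)_\perp$ has zero conormal gradient, and is a fixed element of $\ker\nabla$. Letting $t\to0$ gives $\mathbb P(Bh)_\perp=0$. Hence $h=0$ and $u=0$. ∎

Some smallness of $A-A^*$ is necessary. For real non-symmetric coefficients, $L^2$ solvability can fail already with $n=1$ and trivial weights, see [KR].

## Appendix A. Truncations and layers

**Lemma A.1.** *If $Y$ is form bounded at scale $t$ and $g\in V\cap L^\infty$, then*
$$\operatorname{lo}_t(gY)\lesssim\|g\|_\infty\operatorname{lo}_t(Y)+\|t\nabla g\|.$$

*Proof.* It suffices to test against bounded $\phi$ with $\|\Gamma_t\phi\|\le1$. For such $\phi$ we have $\||\phi|Y\|\lesssim1$. Let $\lambda>0$ satisfy $\lambda^{-1}>\operatorname{lo}_t(Y)$, and split $\phi=\phi_1+\phi_2$ with $\phi_1=\tau_\lambda\phi$. By the product rule,
$$\begin{aligned}|\langle gY,\Gamma_t\phi_1\rangle|&\le|\langle Y,\Gamma_t(\bar g\phi_1)\rangle|+\||\phi|Y\|\,\|t\nabla g\|\\&\lesssim\lambda^{-1}\big(\|g\|_\infty+\lambda\|t\nabla g\|\big)+\|t\nabla g\|.\end{aligned}$$
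The field $\Gamma_t\phi_2$ has norm at most $1$ and vanishes where $|\phi|\le\lambda$. Hence
$$|\langle gY,\Gamma_t\phi_2\rangle|\le\|g\|_\infty\lambda^{-1}\||\phi|Y\|\lesssim\lambda^{-1}\|g\|_\infty .$$
Let $\lambda^{-1}$ decrease to $\operatorname{lo}_t(Y)$. ∎

**Lemma A.2.** *If a scalar function $y$ is form bounded at scale $t$, then there is $r\in V$ with $|r|\lesssim1$ and*
$$\|t\nabla r\|+\operatorname{lo}_t(y-r)\lesssim\|t\nabla P_ty\|.$$

*Proof.* Let $\|\phi y\|\le\beta\|\Gamma_t\phi\|$ for all $\phi\in V$. Put $p=P_ty$ and $\zeta=\min\big(1,(|p|/(2\beta)-1)_+\big)$. Test $p+t^2\nabla^*\nabla p=y$ with $\zeta^2p$. The gradient term has nonnegative real part, because $\zeta$ is a nondecreasing function of $|p|$. So
$$\|\zeta p\|\le\|\zeta y\|\le\beta\|\zeta\|+\beta\|t\nabla\zeta\|\le\tfrac12\|\zeta p\|+\tfrac12\|t\nabla p\|.$$
The function $r=\tau_{4\beta}p$ therefore satisfies $\|p-r\|\le\|\zeta p\|\le\|t\nabla p\|$. Also $|\nabla r|\le|\nabla p|$, and (1.3) concludes the proof. ∎

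**Lemma A.3.**

(i) *In the notation of Definition 1.3, let $Y^\ell$ vanish outside $S_k^\ell$, with $\sum_\ell\|Y^\ell\|^2<\infty$. Then*
$$\operatorname{lo}_k\Big(\sum_\ell Y^\ell\Big)^2\lesssim\sum_\ell\operatorname{lo}_k(Y^\ell)^2 .$$

(ii) *If $g\in\mathcal S$, there are layers $g_k^\ell$ of size $\|g\|_{\mathcal S}$ with $P_kg_k=\sum_\ell g_k^\ell$.*

*Proof.* (i) Put $t=t_k$ and $M=P_th$, and let $\phi$ be a bounded test function. As in Moser's logarithmic estimate, we test $M+t^2\nabla^*\nabla M=h\ge0$ with $|\phi|^2/(M+\eta)$, where $\eta>0$. The finite quantity $Q=\||\phi|\,t\nabla M/(M+\eta)\|$ then satisfies
$$Q^2\le\|\phi\|^2+2Q\|t\nabla\phi\|.$$
Letting $\eta\to0$, we obtain
$$\int_{M>0}|\phi|^2\frac{|t\nabla M|^2}{M^2}\,d\mu\lesssim\|\Gamma_t\phi\|^2 .$$
Let $\zeta_\ell=\zeta(2^{-\ell}M)$, where $\zeta$ is Lipschitz, equals $1$ on $[\frac12,2]$ and is supported in $[\frac14,4]$. The last estimate gives $\sum_\ell\|\Gamma_t(\zeta_\ell\phi)\|^2\lesssim\|\Gamma_t\phi\|^2$. Since $\langle Y^\ell,\Gamma_t\phi\rangle=\langle Y^\ell,\Gamma_t(\zeta_\ell\phi)\rangle$, the Cauchy–Schwarz inequality proves (i).

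(ii) Take $h=\sup_k|g_k|$, so that $|P_kg_k|\le P_kh$. Choose a Lipschitz function $\zeta\ge0$ supported in $[\frac12,2]$ with $\sum_\ell\zeta(2^{-\ell}s)=1$ for $s>0$. Set
$$g_k^\ell=\zeta(2^{-\ell}P_kh)\,P_kg_k .$$
These functions belong to $V$, vanish outside $S_k^\ell$ and sum to $P_kg_k$. They satisfy
$$|g_k^\ell|\le2^{\ell+1},\qquad|\nabla g_k^\ell|\lesssim\big(|\nabla P_kg_k|+|\nabla P_kh|\big)1_{S_k^\ell}.$$
The size estimate follows from $\|\nabla P_kg_k\|\le\|\nabla g_k\|$ and (0.3). ∎
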